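\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cst}{\overline{st}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\antist}{ast}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\kk}{\mathbf{k}}
\title{Missing Faces and Lower Bounds of Charney--Davis Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
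\begin{document}
\maketitle

\begin{abstract}
Among homology spheres of a given dimension whose missing faces have dimension at most $i$, a join of boundaries of simplices is known to have the fewest faces. We show that it also minimizes the modulus of the $h$-polynomial at every point of the unit circle within angle $\pi/i$ of $1$. In particular, for $i\geq 2$ the $h$-polynomial has no root on this arc, in any dimension. The proof uses stability conditions on sheaves over $\mathbb{F}_2$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{missing face} of a simplicial complex is an inclusion-minimal non-face. Forbidding large missing faces forces a sphere to have many faces. Forbidding all missing faces other than edges also fixes the sign of certain alternating sums of face numbers. We prove sharp inequalities of this second kind for every bound on the size of the missing faces.

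For $i\geq1$ and $d\geq 0$ write $d+1=qi+r$ with $1\leq r\leq i$. Let $S(i,d)$ be the join of $q$ copies of $\partial\sigma^i$ and one copy of $\partial\sigma^r$, where $\sigma^j$ is the $j$-simplex, and put $S(i,-1)=\{\emptyset\}$. Nevo \cite[Theorem 1.1]{Nevo} proved the bound on $f_j$ in the next theorem when $i$ divides $d+1$ or $j\leq r$, extending Meshulam's result for $i=1$ \cite{Meshulam}. The full statement is due to Goff, Klee and Novik.

\begin{theorem}[{\cite[Theorem 3.1]{GKN}}]\label{thm:GKN}
Let $\Delta$ be a $d$-dimensional complex with nonzero top reduced homology over a field, all of whose missing faces have dimension at most $i$. Then $f_j(\Delta)\geq f_j(S(i,d))$ for all $j$, and only $S(i,d)$ attains equality for all $j$. If $\Delta$ is a homology sphere, then also $h_j(\Delta)\geq h_j(S(i,d))$ for all $j$.
\end{theorem}

Here the $h$-numbers are given by
$$f_\Delta(x):=\sum_{F\in\Delta}x^{|F|}=\sum_j h_jx^j(1+x)^{d+1-j},$$
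and $h_\Delta(t)=\sum_jh_jt^j$. We call a $d$-dimensional complex a \emph{homology sphere} if the link of each face $F$, including $\emptyset$, has the $\mathbb{F}_2$-homology of $S^{d-|F|}$. This covers integral homology spheres, and hence boundaries of simplicial polytopes. Let $\HS(i,d)$ consist of the homology $d$-spheres whose missing faces have dimension at most $i$. For fixed $i$, this class is closed under taking links.

For $i=1$ much more than Theorem \ref{thm:GKN} is known. Choi \cite{Choi} recently proved Gal's conjecture \cite{Gal}: for $\Delta\in\HS(1,d)$ one has $h_\Delta(t)=\sum_j\gamma_jt^j(1+t)^{d+1-2j}$ with all $\gamma_j\geq0$. This includes the conjecture of Charney and Davis \cite{CD} on the sign of $h_\Delta(-1)$. For general $i$, Nevo \cite[Conjecture 1.5]{Nevo} conjectured that $h_\Delta(t)$ is a nonnegative combination of the polynomials $t^jh_{S(i,d-2j)}(t)$. As far as we know this is open for $i\geq2$; see Novik and Zheng \cite{NZ} for recent bounds on $g$-numbers in this direction.

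Theorem \ref{thm:GKN} compares the Taylor coefficients of $f_\Delta$ and $f_{S(i,d)}$ at $0$. We compare them at a point of the line $\re x=-\frac12$. Write $\iota=\sqrt{-1}$, and for $\Delta\in\HS(i,d)$ define
\begin{equation}\label{eq:Q}
Q_\Delta(c):=(2\iota)^{d+1}f_\Delta\Big(-\frac{1+\iota c}{2}\Big)=\sum_j h_j\,(c-\iota)^j(c+\iota)^{d+1-j}.
\end{equation}
This polynomial is real, by the Dehn--Sommerville relations $h_j=h_{d+1-j}$. Put $c_i=\cot\frac{\pi}{2i}$ and expand
$$Q_\Delta(c)=\sum_{j=0}^{d+1}\kappa^{(i)}_j(\Delta)\,(c-c_i)^j .$$
The vector $\kappa^{(i)}(\Delta)$ determines the $f$-vector, and its last entry is $f_d(\Delta)$. For $i=1$ and odd $d$, its first entry is the Charney--Davis number $(-1)^{(d+1)/2}h_\Delta(-1)$.

\begin{theorem}\label{thm:main}
Let $i\geq1$, $d\geq0$ and $\Delta\in\HS(i,d)$. Then:

(a) $\kappa^{(i)}_j(\Delta)\geq\kappa^{(i)}_j(S(i,d))\geq0$ for all $j$.

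(b) For all real $\theta$ with $|\theta|\leq\pi/i$,
$$\sum_j h_j(\Delta)\cos\Big(\big(j-\tfrac{d+1}{2}\big)\theta\Big)\ \geq\
\left(\frac{\sin\frac{(i+1)\theta}{2}}{\sin\frac{\theta}{2}}\right)^{q}\frac{\sin\frac{(r+1)\theta}{2}}{\sin\frac{\theta}{2}}.$$
Equality holds for $S(i,d)$. In particular $|h_\Delta(e^{\iota\theta})|\geq|h_{S(i,d)}(e^{\iota\theta})|$.

(c) If equality holds in (b) for one $\theta$ with $0<|\theta|<\pi/i$, then $\Delta=S(i,d)$.
\end{theorem}

At $\theta=0$, where the right side is read as a limit, (b) is the bound of Theorem \ref{thm:GKN} on the number of facets. The case $i=1$ follows from Choi's theorem, so our contribution is the case $i\geq2$. For example, take $i=2$, $d+1=2k$ and $\theta=\pi/2$. A homology $(2k-1)$-sphere whose missing faces are edges and triangles then satisfies
\begin{equation}\label{eq:example}
h_k-2h_{k-2}+2h_{k-4}-2h_{k-6}+\dots\ \geq\ 1,
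\end{equation}
with equality for the join of $k$ boundaries of triangles.

Nevo's conjecture would give (b) on the longer arc $|\theta|\leq2\pi/(i+1)$. We prove neither this nor the conjecture itself.

The idea is to read $f_\Delta(x)$ as the central charge of the constant sheaf on $\Delta$, for a stability condition in the sense of Bridgeland \cite{Bridgeland}. We show that this sheaf is semistable, and then duality determines its phase. Several ideas are borrowed. The stability condition is modelled on Liu's construction for products with a curve \cite{Liu}, and its restriction to subcomplexes on the restriction arguments of Polishchuk \cite{Polishchuk} and Li \cite{Li}. The proof of semistability adapts Choi's diagonal argument \cite[Proposition 4.4]{Choi}, which is akin to the anisotropy of Papadakis and Petrotou \cite{PP}. The final induction splits along a missing face, as in \cite{GKN}.

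Section \ref{sec:stab} constructs the stability condition, and Section \ref{sec:sphere} proves semistability. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main} and a discussion of what remains.

\section{Around $Z_x$}\label{sec:stab}
In this section and the next, $i\geq2$ and $K$ is a finite simplicial complex whose missing faces have dimension at most $i$. The goal of this section is Proposition \ref{prop:exist}.

For $F\in K$ we use the open star $\st(F)=\{G\in K:F\subseteq G\}$, its complement $\antist(F)$, the closed star $\cst(F)$ and the link $\lk(F)$. Call a subcomplex $Y$ \emph{tame} if every minimal element of $K\setminus Y$ has at most $i$ vertices. If $1\leq|F|\leq i$, then $\partial F*\lk(F)$ is tame. Indeed, a face outside it contains either $F$ or a set $F'\setminus F$, where $F'$ is a missing face that meets $F$. These sets have at most $i$ elements and lie outside $\partial F*\lk(F)$. In particular, vertex links are tame.

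Let $\kk=\mathbb{F}_2$. A \emph{sheaf} $M$ on $K$ consists of finite-dimensional $\kk$-spaces $M_F$ for $F\in K$, including $F=\emptyset$, and compatible maps $M_F\to M_G$ for $F\subseteq G$. Let $\cD$ be the bounded derived category of sheaves. Suppose that $Y$ is a subcomplex or the complement of one. We write $\kk_Y$ for the constant sheaf on $Y$, extended by zero, and $\cD_Y$ for the full subcategory of those $M$ with $M_F$ acyclic for all $F\notin Y$. Extension by zero identifies the derived category of sheaves on $Y$ with $\cD_Y$. For $x\in\mathbb{C}$ put
$$Z_x(M)=\sum_{F\in K}\chi(M_F)\,x^{|F|},$$
where $\chi$ is the Euler characteristic.

For a vertex $v$ we define four exact functors, omitting the index $v$ when it is fixed. The sheaf $AM$ agrees with $M$ on $\st(v)$ and is zero elsewhere, and $BM=M/AM$. Let $(TM)_F=M_{F\cup\{v\}}$, read as zero if $F\cup\{v\}\notin K$, and let $L=BT$. There are triangles
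$$AM\to M\to BM,\qquad AM\to TM\to LM .$$
The natural map $M\to TM$ is the identity on $AM$, so we may set
$$CM:=\cone(M\to TM)\cong\cone(BM\to LM).$$
Note that $TA=T$, $LA=L$, $CT=0$ and $Z_x(AM)=xZ_x(LM)$.

Put $\cA=\cD_{\st(v)}$, $\cB=\cD_{\antist(v)}$ and $\cL=\cD_{\lk(v)}$. The posets $\st(v)$ and $\lk(v)$ are isomorphic, so $L:\cA\to\cL$ is an equivalence. For sheaves, both $\Hom(AM,N)$ and $\Hom(M,TN)$ are the space of maps between the restrictions to $\st(v)$. As $A$ and $T$ are exact, they are adjoint on $\cD$ too. Hence
\begin{equation}\label{eq:hom}
\begin{gathered}
\Hom(\cA,\cB)=0,\qquad \Hom(\cB,TM)=0,\\
\Hom(N,AM[1])\cong\Hom(N,LM)\quad\text{for }N\in\cB.
\end{gathered}
\end{equation}
For a face $G$, let $A_G$ and $T_G$ be the compositions of the $A_v$, respectively the $T_v$, over $v\in G$. For a subcomplex $Y$, the category $\cD_Y$ is the intersection of the kernels of the $A_G$, with $G$ minimal in $K\setminus Y$.

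We recall what we need from \cite{Bridgeland}. A \emph{stability condition} $(Z,\cP)$ consists of a homomorphism $Z:K_0(\cD)\to\mathbb{C}$ and full additive subcategories $\cP(\phi)$, $\phi\in\mathbb{R}$, of \emph{semistable objects of phase} $\phi$. The axioms are as follows.
\begin{itemize}
\item $Z(M)\in\mathbb{R}_{>0}\,e^{\iota\pi\phi}$ for $0\neq M\in\cP(\phi)$.
\item $\cP(\phi+1)=\cP(\phi)[1]$, and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.
\item Every object has a finite Harder--Narasimhan (HN) filtration, with semistable factors of decreasing phases.
\end{itemize}
For an interval $I$, the objects whose HN factors have phases in $I$ form an extension-closed subcategory $\cP(I)$. We say that $\cP$ and $\cP'$ are \emph{$\epsilon$-close} if $\cP'(\phi)\subseteq\cP[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$. This relation is symmetric \cite[Lemma 6.1]{Bridgeland}.

\begin{lemma}[Bridgeland]\label{lem:B}
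(a) Two stability conditions with the same $Z$ that are $\epsilon$-close for some $\epsilon<1$ are equal.

(b) There is an absolute constant $\epsilon_0>0$ with the following property. Let $(Z,\cP)$ be a stability condition with $|Z|$ bounded away from $0$ on nonzero semistable objects, and let $0<\epsilon<\epsilon_0$. Suppose that a homomorphism $Z'$ satisfies $|Z'(M)-Z(M)|<\sin(\pi\epsilon)|Z(M)|$ for all these objects. Then there is a stability condition $(Z',\cP')$ that is $\epsilon$-close to $(Z,\cP)$.
\end{lemma}

Part (a) is \cite[Lemma 6.4]{Bridgeland}. Part (b) is \cite[Theorem 7.1]{Bridgeland}, whose proof restricts $\epsilon_0$ only by a numerical bound and by requiring $\cP(I)$ to have finite length for short intervals $I$. The lower bound on $|Z|$ gives finite length whenever $I$ has length less than $1$.

Call a full triangulated subcategory \emph{closed} if it contains the HN factors of its objects. A stability condition restricts to each closed subcategory.

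\begin{lemma}\label{lem:kernel}
Let $\Phi:\cD\to\cD$ be an exact functor that maps $\cP(\phi)$ into $\cP[\phi+a,\phi+b]$ for all $\phi$, where $b-a<1$. Then the kernel of $\Phi$ is closed.
\end{lemma}
\begin{proof}
Suppose that $\Phi M=0$. Cut the HN filtration of $M$ at any $\phi$, to get a triangle $M_1\to M\to M_2$ with $M_1\in\cP(>\phi)$ and $M_2\in\cP(\leq\phi)$. Then $\Phi M_1\cong\Phi M_2[-1]$ lies in both $\cP(>\phi+a)$ and $\cP(\leq\phi+b-1)$, so it vanishes.
\end{proof}

Suppose that $x>0$ or $\im x<0$. Define $0\leq\beta\leq\delta<1$ and $\alpha$ by
$$x=|x|e^{-\iota\pi\delta},\qquad 1+x=|1+x|e^{-\iota\pi\beta},\qquad \alpha=\delta-\beta .$$
Let $\Omega$ be the set of such $x$ with $\re x\geq-\frac12$ and $\alpha<1/i$. For $x\in\Omega$, call a stability condition $(Z_x,\cP)$ \emph{adapted} if $\kk_{\{\emptyset\}}\in\cP(0)$ and, for every vertex,
\begin{itemize}
\item $\cA$, $\cB$ and $\cL$ are closed, and
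\item $L$ maps $\cA\cap\cP(\phi)$ into $\cP(\phi+\delta)$ for all $\phi$.
\end{itemize}

\begin{lemma}\label{lem:windows}
An adapted stability condition has the following properties, for every vertex and every $\phi$.

(a) $B$ and $L$ map $\cP(\phi)$ into $\cP[\phi,\phi+\delta]$.

(b) $T$ maps $\cA\cap\cP(\phi)$ into $\cP(\phi+\alpha)$.

(c) $A$ maps $\cP(\phi)$ into $\cP[\phi-\alpha,\phi]$, and $T$ maps it into $\cP[\phi,\phi+\alpha]$.

(d) $\cD_Y$ is closed for every tame subcomplex $Y$.
\end{lemma}
\begin{proof}
(a) Let $M\in\cP(\phi)$. If $N\to AM$ is the first HN factor, then $N\in\cA$, so the composite $N\to M$ is nonzero by (\ref{eq:hom}). Thus $AM\in\cP(\leq\phi)$, and so $LM\in\cP(\leq\phi+\delta)$. In the same way, the last HN factor of $BM$ receives a nonzero map from $M$, so $BM\in\cP(\geq\phi)$.

Suppose that the first HN factor $N\to BM$ has phase greater than $\phi+\delta$. Then $\Hom(N,AM[1])\cong\Hom(N,LM)=0$. So the map lifts to a nonzero map $N\to M$, which is impossible.

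Suppose that the last HN factor $AM\to N$ has phase less than $\phi-\delta$. Then $\Hom(BM,N[1])\cong\Hom(BM,LN)=0$. So the map extends to a nonzero map $M\to N$, which is impossible. Hence $AM\in\cP(\geq\phi-\delta)$ and $LM\in\cP(\geq\phi)$.

(b) Let $0\neq N\in\cA\cap\cP(\phi)$ and $M=TN$. The triangle $N\to M\to LN$ settles the case $\delta=0$, so assume $\im x<0$. Measure phases and arguments relative to those of $LN$. Then $M\in\cP[-\delta,0]$, and $Z_x(M)=(1+x)Z_x(LN)$ has argument $-\pi\beta$. Cut the HN filtration to get a triangle
$$M_1\to M\to M_2,\qquad M_1\in\cP(-\beta,0],\quad M_2\in\cP[-\delta,-\beta].$$
By (a), $BM_1,LM_1\in\cP(>-\beta)$ and $BM_2,LM_2\in\cP(\leq\alpha)$. Since $BM=LN$, the object $BM_1$ is an extension of $BM_2[-1]$ and $LN$. Therefore $BM_1\in\cP(-\beta,0]$.

The object $CM_1$ is an extension of $LM_1$ and $BM_1[1]$. Since $CM=0$, it is isomorphic to $CM_2[-1]$, an extension of $LM_2[-1]$ and $BM_2$. Therefore $CM_1\in\cP(-\beta,\alpha]$. Now
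$$Z_x(M_1)=(1+x)Z_x(BM_1)+xZ_x(CM_1).$$
Splitting the right side into HN factors writes $e^{\iota\pi\beta}Z_x(M_1)$ as a sum of numbers with arguments in $(-\pi\delta,0]$. So its imaginary part is at most $0$. As $M_1\in\cP(-\beta,0]$, this forces $M_1=0$. Thus $M\in\cP[-\delta,-\beta]$, and the argument of $Z_x(M)$ forces $M\in\cP(-\beta)$. In absolute terms this phase is $\phi+\delta-\beta=\phi+\alpha$.

(c) Let $M\in\cP(\phi)$. We saw that $AM\in\cP(\leq\phi)$. If $AM\to N$ is the last HN factor, of phase $\psi$, then adjunction gives a nonzero map $M\to TN$. By (b), $\phi\leq\psi+\alpha$. The claim for $T=TA$ now follows from (b).

(d) By (c), $A_G$ maps $\cP(\phi)$ into $\cP[\phi-|G|\alpha,\phi]$. If $|G|\leq i$ then $|G|\alpha<1$, and Lemma \ref{lem:kernel} applies.
\end{proof}

The next bound allows us to deform in steps of uniform size. Put
$$\|M\|=\sum_{F\in K}|\chi(M_F)|\,|x|^{|F|},\qquad \Lambda=\frac{3}{\cos(\pi\alpha)\cos(\pi\delta/2)}.$$
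Here $\alpha<\frac12$, because $i\geq2$.

\begin{lemma}\label{lem:support}
Every semistable object $M$ of an adapted stability condition satisfies $\|M\|\leq\Lambda^{f_0(K)}|Z_x(M)|$.
\end{lemma}
\begin{proof}
Let $M\neq0$, put $m=|Z_x(M)|$, and measure phases and arguments relative to those of $M$. We first show that for every vertex
\begin{equation}\label{eq:mass}
|Z_x(AM)|\leq m/\cos(\pi\alpha).
\end{equation}
If $\delta=0$, then $AM,BM\in\cP(0)$ and this is clear. So assume $\im x<0$ and $AM\neq0$. By Lemma \ref{lem:windows}, $BM\in\cP[0,\delta]$ and $LM\in\cP[\beta,\delta]$. The two descriptions of $CM$ as a cone then give $CM\in\cP[\beta,1]$.

Write $Z_x(LM)=\rho e^{\iota\pi\psi}$ with $\rho>0$ and $\beta\leq\psi\leq\delta$. We have
$$Z_x(BM)=m-xZ_x(LM),\qquad Z_x(CM)=(1+x)Z_x(LM)-m.$$
The inequalities $\im(e^{-\iota\pi\delta}Z_x(BM))\leq0\leq\im(e^{-\iota\pi\beta}Z_x(CM))$ therefore read
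$$|x|\rho\sin\pi a\leq m\sin\pi\delta,\qquad |1+x|\rho\sin\pi b\leq m\sin\pi\beta,$$
where $a=\psi+1-2\delta\leq1-\delta$ and $b=2\beta-\psi\leq\beta$.

Since $a+b=1-2\alpha$, one of $a,b$ is at least $\frac12-\alpha$. If it is $a$, concavity of the sine gives $\sin\pi a\geq\min(\cos\pi\alpha,\sin\pi\delta)\geq\cos\pi\alpha\sin\pi\delta$. If it is $b$, then likewise $\sin\pi b\geq\cos\pi\alpha\sin\pi\beta$. As $|Z_x(AM)|=|x|\rho\leq|1+x|\rho$, we get (\ref{eq:mass}) in both cases.

It follows that $|Z_x(AM)|+|Z_x(BM)|\leq3m/\cos\pi\alpha$. The phases of $AM$ lie in an interval of length $\delta$, and so do those of $BM$. Hence $\sum_N|Z_x(N)|\leq\Lambda m$, where $N$ runs over the HN factors of $AM$ and of $BM$. Also $\|M\|\leq\sum_N\|N\|$.

Repeat this for each $N$ with the next vertex, and so on. Since all $\cA_v$ and $\cB_v$ are closed, after $f_0(K)$ rounds each piece $N$ is supported on a single face. For such a piece $\|N\|=|Z_x(N)|$.
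\end{proof}

\begin{proposition}\label{prop:exist}
If $c>c_i$, then $x=-(1+\iota c)/2$ lies in $\Omega$ and admits an adapted stability condition.
\end{proposition}
\begin{proof}
If $c=\cot(\theta/2)$ with $0<\theta<\pi/i$, then $\alpha=\theta/\pi$, so the point lies in $\Omega$. Join it to the positive real axis inside $\Omega$, by moving straight down and then along a large circle. At the real end of this path, let $\cP(0)$ be the category of sheaves, let $\cP(n)=\cP(0)[n]$ for integers $n$, and let all other $\cP(\phi)$ be zero. This stability condition is adapted.

By compactness we can fix $0<\epsilon<\epsilon_0$ such that $i\alpha+4\epsilon<1$ and $\delta+4\epsilon<1$ along the path. Suppose that $(Z_x,\cP)$ is adapted at a point $x$ of the path. A nonzero semistable $M$ has some $\chi(M_F)\neq0$, so Lemma \ref{lem:support} bounds $|Z_x(M)|$ away from $0$. Moreover,
$$|Z_{x'}(M)-Z_x(M)|\leq\max_{F\in K}\big|(x'/x)^{|F|}-1\big|\cdot\Lambda^{f_0(K)}|Z_x(M)|.$$
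So there is $\eta>0$, independent of $x$, with the following property. For every $x'$ on the path with $|x'-x|<\eta$, the corresponding $\delta'$ satisfies $|\delta'-\delta|<\epsilon$, and Lemma \ref{lem:B}(b) gives an $\epsilon$-close stability condition $(Z_{x'},\cP')$. It suffices to show that $(Z_{x'},\cP')$ is adapted.

By Lemma \ref{lem:windows}, the functor $A_G$ maps $\cP'(\phi)$ into $\cP'[\phi-|G|\alpha-2\epsilon,\phi+2\epsilon]$, and $B$ maps it into $\cP'[\phi-2\epsilon,\phi+\delta+2\epsilon]$. By Lemma \ref{lem:kernel}, the kernels of $B$ and of the $A_G$ with $|G|\leq i$ are closed for $\cP'$. Hence so are $\cA$, $\cB$ and $\cL$.

Since $Z_{x'}(N)=x'Z_{x'}(LN)$ for $N\in\cA$, the categories $L(\cA\cap\cP'(\phi-\delta'))$ form a stability condition on $\cL$ with homomorphism $Z_{x'}$. It is $3\epsilon$-close to the restriction of $\cP'$, so the two are equal by Lemma \ref{lem:B}(a). Finally, $Z_x=Z_{x'}$ on the closed subcategory $\bigcap_v\cB_v$, so the same lemma gives $\kk_{\{\emptyset\}}\in\cP'(0)$.
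\end{proof}

\section{Around $\kk_\Sigma$}\label{sec:sphere}
Fix $x=-(1+\iota c)/2$ with $c>c_i$, and an adapted stability condition. Then $-1-x=\bar x$ and $2\delta-\alpha=1$. We show that the stability condition is self-dual, and deduce that the constant sheaves of tame spheres are semistable.

The sheaves $P_G=\kk_{\st(G)}$, $G\in K$, are the indecomposable projectives, and $\Hom(P_G,M)=M_G$. Every object of $\cD$ is represented by a bounded complex of projectives. Tensor products are taken face by face, so $P_F\otimes P_G=P_{F\cup G}$, read as zero if $F\cup G\notin K$.

Let $\Gamma(M)$ be the total complex $\bigoplus_F M_F[-|F|]$ of cellular cochains, and define
$$(\DD M)_G=\Gamma(P_G\otimes M)^*.$$
This is Verdier duality on the open cone over $K$, or equivalently the canonical duality of squarefree modules \cite{Yanagawa}. It is an exact anti-equivalence of $\cD$ with $\DD\DD\cong\mathrm{id}$. The formula shows that for a subcomplex $Y$ it preserves $\cD_Y$ and restricts to the duality of $Y$. It also shows that
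$$Z_x(\DD M)=Z_{-1-x}(M)=\overline{Z_x(M)}.$$

\begin{lemma}\label{lem:dual}
$\DD\cP(\phi)=\cP(-\phi)$ for all $\phi$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If there are none, the claim follows from $\kk_{\{\emptyset\}}\in\cP(0)$. Otherwise fix a vertex $v$. The restriction of $\cP$ to $\cB$ is adapted for $\antist(v)$, so the claim holds on $\cB$.

Let $N\in\cA\cap\cP(\phi)$ and $N'=\DD TN$. Dualizing (\ref{eq:hom}) gives $\Hom(N',\cB)=0$ and $\Hom(\cB,\DD N)=0$. The first equality implies $BN'=0$, that is, $N'\in\cA$. The second implies $C\DD N=0$, that is, $\DD N\cong T\DD N$. Applying $T$ and $B$ to the triangle $\DD LN\to N'\to\DD N$, we get
$$TN'\cong\DD N,\qquad LN'\cong B\DD N\cong(\DD LN)[1]\in\cP(1-\phi-\delta).$$
So $N'\in\cP(1-\phi-2\delta)$. By Lemma \ref{lem:windows}(b), $\DD N$ is semistable of phase $1-\phi-2\delta+\alpha=-\phi$.

The categories $\cP'(\phi)=\DD\cP(-\phi)$ form a stability condition with homomorphism $Z_x$. We have shown that $\cP'(\phi)$ contains $\cA\cap\cP(\phi)$ and $\cB\cap\cP(\phi)$. By Lemma \ref{lem:windows} and the triangle $AM\to M\to BM$, the two stability conditions are $\delta$-close. They are therefore equal.
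\end{proof}

The next lemma is where characteristic two is used. It is a version, for complexes of sheaves, of \cite[Proposition 4.4]{Choi}.

\begin{lemma}\label{lem:diag}
Let $P$ be a bounded complex of projective sheaves on a complex $\Sigma$. Suppose that $H=\Hom^\bullet(P\otimes P,\kk_\Sigma)$ has no cohomology in degrees $\leq0$. Then every chain map $P\to\kk_\Sigma$ is null-homotopic.
\end{lemma}
\begin{proof}
Write the terms of $P$ as sums of sheaves $P_{G_a}$, with generators $a$. The differential $\partial a$ is a sum of generators $b$ with $G_b\subseteq G_a$. An element of $\Hom^\bullet(P,\kk_\Sigma)$ is a $\kk$-valued function $g(a)$. An element of $H$ is a $\kk$-valued function $w(a,b)$ on the pairs with $G_a\cup G_b\in\Sigma$. Extending linearly in each argument, the differentials are
$$(\mathrm{d}g)(a)=g(\partial a),\qquad(\mathrm{d}w)(a,b)=w(\partial a,b)+w(a,\partial b).$$

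Let $\tau$ swap the two arguments, and put $(\diag w)(a)=w(a,a)$. The image of $1+\tau$ consists of the symmetric functions with zero diagonal. If $g$ is a cocycle, then $g\otimes g$ is a symmetric cocycle with diagonal $g$. Further,
\begin{equation}\label{eq:diag}
\diag(\mathrm{d}w)=\mathrm{d}(\diag s)\quad\text{if $s$ is symmetric and }(1+\tau)w=\mathrm{d}s.
\end{equation}
Indeed, $(\mathrm{d}w)(a,a)=((1+\tau)w)(a,\partial a)=(\mathrm{d}s)(a,\partial a)=s(\partial a,\partial a)$, and the off-diagonal terms of the last expression cancel in pairs.

We claim that for $n\leq0$, every cocycle $y\in(1+\tau)H^n$ is the coboundary of a symmetric function. This is trivial for very negative $n$, where $H^n=0$, and we use induction on $n$. Write $y=\mathrm{d}w$. Then $(1+\tau)w$ is a cocycle, so by induction it equals $\mathrm{d}s$ with $s$ symmetric. By (\ref{eq:diag}), $g=\diag s$ satisfies $\mathrm{d}g=\diag y=0$. Write $s+g\otimes g=(1+\tau)u$. Then $w+\mathrm{d}u$ is symmetric and has coboundary $y$, which proves the claim.

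Now let $g$ be a cocycle of degree $0$, and write $g\otimes g=\mathrm{d}w$. By the claim, the cocycle $(1+\tau)w$ equals $\mathrm{d}s$ with $s$ symmetric. By (\ref{eq:diag}), $g=\mathrm{d}(\diag s)$.
\end{proof}

\begin{proposition}\label{prop:semistable}
If a tame subcomplex $\Sigma\subseteq K$ is a homology sphere of dimension $e-1\geq-1$, then $\kk_\Sigma\in\cP(-e/2)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:windows}(d) we may work in $\cD_\Sigma$, that is, with sheaves on $\Sigma$. For $G\in\Sigma$, the complex $\Gamma(P_G)$ is a shift of the augmented cochain complex of the link of $G$ in $\Sigma$. Its only cohomology is in degree $e$, and summation over the facets identifies that cohomology with $\kk$.

So for every bounded complex $P$ of projectives, summation over the facets gives a natural quasi-isomorphism $\Hom^\bullet(P,\kk_\Sigma)\to\Gamma(P)^*[-e]$. Hence $(\DD P)[-e]$ is represented by the complex of sheaves $G\mapsto\Hom^\bullet(P_G\otimes P,\kk_\Sigma)$. Since $\kk_\Sigma=P_\emptyset$, we obtain
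\begin{equation}\label{eq:PD}
\DD\kk_\Sigma\cong\kk_\Sigma[e],\qquad
\Hom\big(P,(\DD P)[j-e]\big)\cong H^j\Hom^\bullet(P\otimes P,\kk_\Sigma).
\end{equation}

Let $P\to\kk_\Sigma$ be the part of the HN filtration with phases greater than $-e/2$. This map is nonzero unless $P=0$. By Lemma \ref{lem:dual}, for $j\leq0$ all phases of $(\DD P)[j-e]$ are less than $-e/2$. So the groups in (\ref{eq:PD}) vanish for $j\leq0$, and Lemma \ref{lem:diag} gives $P=0$. Thus $\kk_\Sigma\in\cP(\leq-e/2)$. Applying $\DD$ gives $\kk_\Sigma[e]\in\cP(\geq e/2)$, which completes the proof.
\end{proof}

\section{Around $S(i,d)$}\label{sec:proof}
We now turn semistability into inequalities, and close with the case that remains open.

For real polynomials in $c$, write $V\succeq V'$ if $V-V'$ has nonnegative coefficients as a polynomial in $c-c_i$. Put
$$R_e=\re\,(c+\iota)^e,\qquad U_e=\im\,(c+\iota)^{e+1}=Q_{\partial\sigma^e}.$$
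Then $Q_{S(i,d)}=U_i^qU_r$, and
\begin{equation}\label{eq:U}
U_e=cU_{e-1}+R_e,\qquad
U_aU_b=U_{a+1}U_{b-1}+(1+c^2)^bU_{a-b}\quad(0<b\leq a).
\end{equation}
The second identity is the homogeneous form of one used in \cite[Section 4]{Nevo}. We have $R_e'=eR_{e-1}$, and $c_i+\iota$ has argument $\frac{\pi}{2i}$. So $R_e\succeq0$ for $0\leq e\leq i$. As $U_0=1$, (\ref{eq:U}) gives $U_e\succeq0$ in the same range.

\begin{proposition}\label{prop:stars}
Let $i\geq2$ and $\Delta\in\HS(i,d)$. Let $G_1,\dots,G_m$ be faces with at most $i$ vertices each, such that $G_k\cup G_l\notin\Delta$ for $k\neq l$. Then
$$Q_\Delta\succeq\sum_kR_{|G_k|}\,Q_{\lk(G_k)}.$$
\end{proposition}
\begin{proof}
We allow $m=0$ and $d=-1$. Let $Y$ be the set of faces that contain no $G_k$. The open stars of the $G_k$ are disjoint, so by (\ref{eq:Q}) the difference of the two sides is
$$W_Y(c)=\re\sum_{F\in Y}(c-\iota)^{|F|}(2\iota)^{d+1-|F|}.$$
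If some $G_k$ is empty, then $W_Y=0$. So assume that none is.

We first show that $W_Y(c)\geq0$ for $c>c_i$. Apply the previous sections to $K=\Delta$ and $x=-(1+\iota c)/2$. Then $W_Y(c)=\re\big((2\iota)^{d+1}Z_x(\kk_Y)\big)$. Measure phases relative to $-(d+1)/2$, so that $\kk_\Delta\in\cP(0)$ by Proposition \ref{prop:semistable}. It suffices to show that $\kk_Y\in\cP[0,\frac12]$.

Consider the natural maps
$$J=\bigoplus_k\kk_{\st(G_k)}\ \longrightarrow\ \kk_\Delta\ \longrightarrow\ J'=\bigoplus_k\kk_{\cst(G_k)}.$$
The summands are $A_{G_k}\kk_\Delta$ and $T_{G_k}\kk_\Delta$. So $J\in\cP(-1,0]$ and $J'\in\cP[0,1)$, by Lemma \ref{lem:windows}(c). The first map is injective with cokernel $\kk_Y$, whence $\kk_Y\in\cP(\geq0)$.

For $k\neq l$ the sets $\st(G_k)$ and $\cst(G_l)$ are disjoint. So the composite $J\to J'$ is injective, with cokernel $\bigoplus_k\kk_{\Sigma_k}$, where $\Sigma_k=\partial G_k*\lk(G_k)$. Each $\Sigma_k$ is a tame homology sphere of dimension $d-1$, so this cokernel lies in $\cP(\frac12)$ by Proposition \ref{prop:semistable}. The octahedral axiom gives a triangle
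$$\cone(\kk_\Delta\to J')[-1]\ \longrightarrow\ \kk_Y\ \longrightarrow\ \bigoplus_k\kk_{\Sigma_k}.$$
Its first term is an extension of $J'[-1]$ and $\kk_\Delta$, and so lies in $\cP(\leq0)$. Therefore $\kk_Y\in\cP(\leq\frac12)$, as needed. By continuity, $W_Y(c_i)\geq0$.

For the higher coefficients we use induction on $d$. We have $W_Y'=\sum_vW_{Y_v}$, where $v$ runs over the vertices and
$$Y_v=\{F\in\lk(v):F\cup\{v\}\in Y\}$$
is viewed in the $(d-1)$-sphere $\lk(v)$. The set $Y_v$ consists of the faces of $\lk(v)$ that contain no $G_k\setminus\{v\}$. Those of the sets $G_k\setminus\{v\}$ that are faces of $\lk(v)$ satisfy the hypothesis there. So $W_Y'\succeq0$ by induction, and hence $W_Y\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We know that $Q_{S(i,d)}\succeq0$, and must show that $Q_\Delta\succeq Q_{S(i,d)}$. For $i=1$ we have $c_1=0$ and $Q_\Delta=\sum_j\gamma_j(1+c^2)^j(2c)^{d+1-2j}$. The term $j=0$ is $Q_{S(1,d)}$, so the claim follows from \cite[Theorem 1.2]{Choi}.

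Let $i\geq2$. We use induction on $d$, the case $d=-1$ being trivial. Along with the claim we prove that if $\Delta$ has a missing face $F$ of dimension $e\geq1$, then
\begin{equation}\label{eq:split}
Q_\Delta\succeq U_e\,Q_{S(i,d-e)}.
\end{equation}
Pick $v\in F$. Proposition \ref{prop:stars}, applied to $\{v\}$ and $F\setminus\{v\}$, gives
$$Q_\Delta\succeq c\,Q_{\lk(v)}+R_e\,Q_{\lk(F\setminus\{v\})}.$$
By induction $Q_{\lk(F\setminus\{v\})}\succeq Q_{S(i,d-e)}$. Also $Q_{\lk(v)}\succeq U_{e-1}Q_{S(i,d-e)}$. For $e=1$ this is the claim for $\lk(v)$, and for $e\geq2$ it is (\ref{eq:split}) for the missing face $F\setminus\{v\}$ of $\lk(v)$. Now (\ref{eq:split}) follows from the first identity in (\ref{eq:U}).

Since $\Delta$ is not a simplex, it has a missing face, of some dimension $1\leq e\leq i$. Write $Q_{S(i,d-e)}=U_i^{q'}U_{r'}$ with $0\leq r'<i$. The second identity in (\ref{eq:U}) gives $U_aU_b\succeq U_{a+1}U_{b-1}$ for $0<b\leq a<i$. Apply this repeatedly to $U_eU_{r'}$, until one index is $i$ or $0$. The result is $U_eQ_{S(i,d-e)}\succeq Q_{S(i,d)}$.
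\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By symmetry and continuity we may assume $0<\theta\leq\pi/i$. Then $c=\cot(\theta/2)\geq c_i$, so $Q_\Delta(c)\geq Q_{S(i,d)}(c)\geq0$ by (a). Since $c\pm\iota=e^{\pm\iota\theta/2}/\sin(\theta/2)$, multiplying by $\sin^{d+1}(\theta/2)$ gives the stated inequality. Its left side equals $e^{-\iota(d+1)\theta/2}h_\Delta(e^{\iota\theta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Here $c=\cot(|\theta|/2)>c_i$, so equality and (a) force $\kappa^{(i)}(\Delta)=\kappa^{(i)}(S(i,d))$. The two $f$-vectors then agree, and Theorem \ref{thm:GKN} gives $\Delta=S(i,d)$.
\end{proof}

Nevo's conjecture says that $Q_\Delta$ is a nonnegative combination of the polynomials $(1+c^2)^jQ_{S(i,d-2j)}$, where the coefficient for $j=0$ is $1$. It would therefore give Theorem \ref{thm:main} with $2\pi/(i+1)$ in place of $\pi/i$. For $d+1\geq i$, the polynomial $h_{S(i,d)}$ vanishes at the ends of that longer arc. Our proof stops at $\pi/i$ because Lemma \ref{lem:windows}(d) needs $i\alpha<1$. For $i=2$ and odd $d$, the endpoint of the longer arc gives the last inequality of Nevo's conjecture, a counterpart of (\ref{eq:example}).

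\begin{problem}
Does Theorem \ref{thm:main}(b) hold for all $|\theta|\leq2\pi/(i+1)$? In particular, does every $\Delta\in\HS(2,2k-1)$ satisfy
$$h_k-h_{k-1}-h_{k-2}+2h_{k-3}-h_{k-4}-h_{k-5}+2h_{k-6}-\dots\geq0\,?$$
\end{problem}

\end{document}
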